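\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\del}{\partial}
\newcommand{\MCG}{\mathcal{M}}
\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\CPbar}{\overline{\mathbb{C}P^2}}
\newcommand{\SxS}{(S^2\times S^2)}
\newcommand{\spinc}{\mathrm{spin}^c}

\begin{document}

\title[Stable structures on stabilized four-manifolds]{Stable generalized complex structures on stabilized four-manifolds}
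\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every closed oriented four-manifold $X$ and all large $k$, the manifold $X\#k\SxS$ has a stable generalized complex structure as soon as it is almost complex, and that the type change locus can be taken to be connected. This is a special case of an extension theorem: a generalized complex structure on a domain in $X$ with weakly convex boundary extends after stabilization, with any compatible twisting class, provided that the $\spinc$ structure of its boundary extends. As an application we determine which links of tori become part of a type change locus after stabilization. The only condition is the adjunction formula.
\end{abstract}

\maketitle
\vspace{-2em}
\tableofcontents

\section{Introduction}

The generalized complex structures of Hitchin \cite{Hi} and Gualtieri \cite{Gu} interpolate between symplectic and complex structures, and may pass from one kind to the other on a connected manifold. The mildest way for this to happen is that of \emph{stable} structures \cite{CG18}. On a closed four-manifold, a stable structure is symplectic away from a link of tori $\D$, the type change locus, and complex along $\D$. Two basic problems are to find the four-manifolds which carry such a structure (compare \cite[Questions 32 and 33]{To}) and the links which can occur as $\D$. A first restriction is that the manifold must be almost complex, so that $b^+-b_1$ must be odd.

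Progress on these problems has come from examples. Cavalcanti and Gualtieri \cite{CG07,CG09} used surgeries on symplectic tori and blow-downs to obtain stable structures on manifolds which are neither complex nor symplectic. Many further examples of this kind are due to Torres \cite{To}, Torres--Yazinski \cite{TY} and Goto--Hayano \cite{GH}. Boundary Lefschetz fibrations give another construction \cite{CK}, and Behrens, Cavalcanti and Klaasse deduced the following from their classification of these fibrations over the disc.

\begin{theorem*}[\cite{BCK}]
For all $j,n\geq 0$, the manifolds $\#(2j+1)\SxS$ and $\#(2j+1)\CP\#n\CPbar$ have stable generalized complex structures whose type change locus is a single torus.
\end{theorem*}

Cavalcanti, Klaasse and Witte \cite{CKW} later obtained stable structures on similar connected sums which include copies of $S^1\times S^3$. For recent work on the relation with symplectic four-manifolds, see \cite{CW}.

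The manifolds in the theorem above are the almost complex stabilizations of $S^4$. We show that $S^4$ can be replaced by any four-manifold (Corollary~\ref{cor:closed}).

\begin{theorem*}
For every closed, connected and oriented four-manifold $X$ there is an integer $k_0$ with the following property. If $k,l\geq k_0$, then each of
\[
X\#k\SxS\qquad\text{and}\qquad X\#k\CP\#l\CPbar
\]
has a stable generalized complex structure if and only if $b^+(X)-b_1(X)+k$ is odd. The type change locus can be taken to be a single torus.
\end{theorem*}

Thus no invariant which is unchanged by stabilization can obstruct stable structures. This includes the fundamental group, the image of the fundamental class in its homology, the signature and the $w_2$-type, in any combination. By contrast, for $k\geq2$ none of these manifolds is symplectic \cite{Ta}.

Our main result, Theorem~\ref{theo:main}, is the relative form of this statement. It says that a generalized complex structure given on a domain $V\subset X$ with weakly convex boundary extends over the stabilizations of $X$ whenever the $\spinc$ structure of $\del V$ extends over the complement. The class of the twisting three-form can be prescribed as well. Taking $V$ to be a neighbourhood of a link gives an answer to the second problem, up to stabilization and up to adding components (Corollary~\ref{cor:links}).

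\begin{theorem*}
Let $L=L_1\sqcup\dots\sqcup L_n$ be a link of embedded tori in $X$. Then $L$ is contained in the type change locus of a stable structure on some $X\#k\SxS$, with the sums taken away from $L$, if and only if $w_2(X)$ has an integral lift $c$ such that
\[
c\cdot L_i=L_i\cdot L_i\qquad\text{for all } i.
\]
In that case the germ of the structure along $L$ and the twisting class can be chosen arbitrarily.
\end{theorem*}

In particular, there is no restriction on how a type change torus is knotted. All of these results concern large $k$ only. We obtain no estimate for $k_0$, and we do not decide when $X$ itself has a stable structure.

The proof has two parts. First we observe that a simply connected, type-changing stable manifold $N$ always contains a symplectic torus which is unknotted inside a ball. Symplectic sum along this torus amounts to a fixed surgery followed by connected sum with $N$, which lets us add the summands provided by \cite{BCK} at will. Then we construct a concave symplectic cap for $V$ in the stable diffeomorphism class of $X\setminus V$, and we recognise this class with Kreck's theorem \cite{Kr}.

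The second part combines several known techniques. Caps without control on their topology were constructed by Eliashberg \cite{El} and Etnyre \cite{Et}, and closed symplectic manifolds dominating a given manifold by Fine and Panov \cite{FP}. We follow Etnyre and Fuller \cite{EF} to produce an achiral Lefschetz fibration. To remove its negative singularities we use a special case of the theorem of Bridson \cite{Br} and Putman \cite{Pu} on Dehn twists in finite index subgroups. The fundamental group is corrected by the method of Gompf \cite{Go}.

\subsection*{Organization of the paper}
In Section~\ref{sec:stable} we describe neighbourhoods of type change loci and prove the connected sum lemma. Section~\ref{sec:caps} contains the construction of the caps. In Section~\ref{sec:main} we prove the extension theorem and derive the two results above.

\section{Stable generalized complex structures}\label{sec:stable}

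All manifolds are smooth and oriented, and all geometric structures are compatible with the orientation. Generalized complex structures may be twisted by a closed three-form $H$, and $[H]$ is called the \emph{twisting class}. We refer to \cite{Gu,CG18} for background.

On its symplectic locus a structure is given by a spinor $e^{B+i\omega}$, with $\omega$ symplectic and $H=-dB$. A structure can be transformed by any real two-form, which is added to $B$ and changes $H$ by an exact form. In this way we can make $B$ and $H$ vanish near any compact subset of the symplectic locus. A structure can also be rescaled, which multiplies $B$, $\omega$ and $H$ by a positive constant.

A structure is \emph{stable} if the degree zero part of its local spinors vanishes transversally. Its zero set is the type change locus $\D$, and $B+i\omega$ is then a complex logarithmic form with a pole along $\D$. In dimension four the residue $b+ia$ of this form is a nowhere vanishing holomorphic one-form, so compact components of $\D$ are flat tori \cite{CG09,CG18}. Let $r$ be the radius and $\Theta$ a connection form on the normal bundle of $\D$, which is a complex line bundle. Taking imaginary parts gives
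\begin{equation}\label{eq:near D}
\omega=d\log r\wedge a+\Theta\wedge b+\beta+O(r).
\end{equation}
Here $\beta$ is a two-form on $\D$, and the error is measured in the coframe $(d\log r,\Theta,b,a)$.

\subsection{Convex domains}

\begin{definition}\label{def:convex}
A \emph{convex domain} is a compact four-manifold $V$ with a generalized complex structure which is of symplectic type near $\del V$, together with a positive contact structure $\xi$ on $\del V$ such that $\omega|_\xi>0$. The \emph{flux} of $V$ is the class in $H_1(\del V;\R)$ which is Poincar\'e dual to $[\omega|_{\del V}]$.
\end{definition}

If $\chi$ is a cut-off function which equals one near $\del V$ and is supported in a collar, then transforming by $-\chi B$ makes $B$ and $H$ vanish near $\del V$. When $V$ lies in a closed manifold $X$, the new three-form extends by zero and defines a class $h_V\in H^3(X;\R)$. This class restricts to the twisting class of $V$.

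\begin{lemma}\label{lem:tube}
Let $L$ be a compact component of the type change locus of a stable structure, and let $V=\{r\leq\varepsilon\}$. If $\varepsilon$ is small, then:
\begin{enumerate}
\item $V$ is a convex domain;
\item near $\del V$, an almost complex structure tamed by $\omega$ is homotopic to one which extends over $V$ with $c_1\cdot L=L\cdot L$, and it induces the $\spinc$ structure of $\xi$;
\item if $y\subset L$ is a closed geodesic on which $b\neq0$, then the torus in $\del V$ lying over $y$ is symplectic.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:near D}, the restriction of $\omega$ to $\del V$ tends to $\Theta\wedge b+\beta$ as $\varepsilon\to0$. This gives (3). It also shows that $\omega$ is positive on the suitably oriented foliation $\ker a$ of $\del V$. By Eliashberg--Thurston \cite{ET} this foliation is $C^0$-close to a positive contact structure, which gives (1).

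For (2), we can remove the last two terms in \eqref{eq:near D} by a homotopy through nondegenerate forms. What is left has constant coefficients in the coframe $(d\log r,\Theta,b,a)$. So does the almost complex structure of the normal line bundle, whose $(1,0)$-forms are $d\log r+i\Theta$ and $b+ia$. The two induce the same orientation and are therefore homotopic. The latter has $c_1\cdot L=\chi(L)+L\cdot L=L\cdot L$. Finally, since $\omega|_\xi>0$, some almost complex structure tamed by $\omega$ preserves $\xi$.
\end{proof}

\begin{exa}[$T^2\times D^2$]\label{ex:model}
The following is a variant of the model used in \cite{CG07}. Let $a$, $b$ and $\beta$ be constant real forms on $T^2$ with $b\wedge a>0$, and let $z=re^{i\theta}$ be the coordinate on $D^2$. The spinor
\[
z\exp\big(d\log z\wedge(b+ia)+i\beta\big)=z+dz\wedge(b+ia)+iz\beta
\]
defines a stable structure with $H=0$ and $\D=T^2\times\{0\}$. As in Lemma~\ref{lem:tube}, this is a convex domain. We have $B=d\log r\wedge b-d\theta\wedge a$, so after cutting off $B$ the three-form is $-d\chi\wedge d\theta\wedge a$. The restriction of $\omega$ to the boundary is $d\theta\wedge b+\beta$.

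Consequently there is an orientation of $H_1(T^2;\R)$ with the following property. For every positive basis $(u,v)$ and every $s\in\R$, we can choose $a$, $b$ and $\beta$ so that $h_V$ is Poincar\'e dual to $v$ and the flux is $u+s\mu$, where $\mu$ is the meridian.
\end{exa}

\subsection{Connected sums}

Let $U=S^1\times S^1\subset S^1\times D^3\subset S^4$ be the unknotted torus, the second factor being a round circle in $D^3$. The group $\pi_1(S^4\setminus U)$ is generated by a meridian. Let $T$ be an oriented torus of square zero in a four-manifold $M$. A \emph{gluing} $\psi$ for $T$ is an orientation-preserving diffeomorphism $T\to U$, covered by an isomorphism of normal bundles which reverses the orientation of the fibres. We write
\[
M^\psi=(M\setminus\nu T)\cup_\psi(S^4\setminus\nu U)
\]
for the resulting fibre sum, where $\nu$ denotes a tubular neighbourhood. The point of the next lemma is that $M^\psi$ does not depend on $N$.

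\begin{lemma}\label{lem:sum}
Let $M$ be a closed generalized complex four-manifold and let $T$ be a symplectic torus of square zero in its symplectic locus. Assume that $B=0$ near $T$ and that the meridian of $T$ is null-homotopic in $M\setminus T$. Let $\psi$ be any gluing, and let $N$ be any closed, simply connected, stable generalized complex four-manifold with $\D_N\neq\emptyset$.

Then the structure on $M\setminus\nu T$ extends over $M^\psi\#N$. The extension is stable on the new part, where its type change locus is $\D_N$. Its twisting class is represented by the three-form of $M$, extended by zero.
\end{lemma}
\begin{proof}
Let $T_N\subset N$ be a symplectic torus lying over a geodesic $y\subset\D_N$, as in Lemma~\ref{lem:tube}(3). In a tubular neighbourhood $y\times D^3$ it is the product of $y$ with a round circle. As $N$ is simply connected, $y$ is isotopic to a standard circle in a ball. The two framings of this circle differ by a loop of rotations about the axis of the round circle, and these rotations preserve the torus. Hence
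\[
(N,T_N)\cong N\#(S^4,U).
\]
After rotating $D^3$ by $\pi$ about a diameter of the round circle if necessary, this diffeomorphism also matches the orientations of the tori. So $\psi$ defines a fibre sum of $M$ and $N$ along $T$ and $T_N$, and this fibre sum is $M^\psi\#N$.

Rescale $N$ so that the two tori have the same area, and transform it so that $B$ vanishes near $T_N$. By Moser's theorem, the identification of the tori is isotopic to a symplectomorphism. We can therefore perform the fibre sum symplectically \cite{Go}. Since the normal bundles are trivial, this consists of identifying punctured tubular neighbourhoods by a symplectomorphism, so the generalized complex structures glue.

The three-form of $N$ has compact support in $N\setminus T_N$. Its contribution to the twisting class is thus dual to a class from $H_1(N\setminus T_N;\R)$. This group is generated by the meridian, which is null-homologous in $M\setminus T$.
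\end{proof}

\section{Symplectic caps in a stable diffeomorphism class}\label{sec:caps}

Throughout this section, $W$ is a compact connected four-manifold with $\del W=-Y\neq\emptyset$, and $\xi$ is a positive contact structure on $Y$ whose $\spinc$ structure extends over $W$. We allow $Y$ to be disconnected. A \emph{cap} is a compact connected symplectic manifold with strongly concave boundary $(Y,\xi)$. Our goal is the following.

\begin{theorem}\label{theo:cap}
There are a cap $C$, a symplectic torus $T\subset C$ of square zero, a gluing $\psi$ for $T$ and integers $p,q\geq0$ such that:
\begin{enumerate}
\item $C^\psi\#p\SxS\cong W\#q\SxS$ by a diffeomorphism which is the identity on $Y$;
\item the meridian of $T$ is null-homotopic in $C\setminus T$;
\item the maps from $H_1(Y;\R)$ to $H_1(C;\R)$ and to $H_1(W;\R)$ have the same kernel.
\end{enumerate}
\end{theorem}

We first recall the bordism theory which detects stable diffeomorphism. We then move from $W$ to an achiral fibration, from there to a Lefschetz fibration, and finally to $C$, keeping track of the bordism class at every step.

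\subsection{Markings}

Let $\pi=\pi_1(W)$ and $K=K(\pi,1)$. If the universal cover of $W$ is spin, we say that $W$ is of \emph{spin type}. Then $w_2(W)$ is pulled back from a class $w\in H^2(K;\Z/2)$, and we let $\mathcal B$ be the homotopy fibre of
\[
w_2+w\colon BSO\times K\to K(\Z/2,2).
\]
Otherwise we put $\mathcal B=BSO\times K$. A \emph{marking} of a manifold is a lift of its stable normal bundle to $\mathcal B$. It includes a map to $K$. A marking is \emph{$2$-connected} precisely when this map is an isomorphism on fundamental groups and, if $W$ is not of spin type, the universal cover of the manifold is not spin. We fix a $2$-connected marking of $W$, and hence a marking of $Y$.

\begin{theorem}[{Kreck \cite[Theorem 2]{Kr}}]\label{theo:kreck}
Let $Z$ be a compact four-manifold with a $2$-connected marking which is bordant to $W$, as a marked manifold and relative to $Y$. Then there are $p,q\geq 0$ and a diffeomorphism $Z\#p\SxS\cong W\#q\SxS$ which is the identity on $Y$.
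\end{theorem}

We call a marking \emph{constant} if its map to $K$ is constant. In the spin type case a constant marking is a spin structure. In the other case it is just an orientation, and all references to spin structures below should be ignored. We will use three elementary facts.
\begin{itemize}
\item Homotopies of the map to $K$ lift to markings. Hence a marking can be made constant on a connected submanifold whose fundamental group maps trivially to $\pi$.
\item The product of a marked manifold and a spin manifold is marked.
\item If $Z'$ is obtained from $Z$ by replacing a codimension zero piece $O$ by a piece $O'$ with the same marked boundary, then $Z'$ is bordant to $Z\sqcup(O'\cup-O)$.
\end{itemize}
We write $Z\sim W$ if $Z$ is bordant relative to $Y$ to $W\sqcup Q$, where $Q$ is closed and has a constant marking. The signature is injective on $\Omega_4^{\mathrm{Spin}}$ and on $\Omega_4^{SO}$. So if $Z\sim W$ and $\sigma(Z)=\sigma(W)$, then $Z$ is bordant to $W$. In the spin type case, $Z\sim W$ implies that $\sigma(Z)-\sigma(W)$ is divisible by $16$.

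\subsection{Achiral fibrations}

An open book determines a homotopy class of oriented plane fields, and hence a $\spinc$ structure. Giroux and Goodman \cite{GG} proved that two open books on a closed three-manifold become isotopic after plumbing positive and negative Hopf bands if and only if their $\spinc$ structures agree. If an open book is the boundary of an achiral Lefschetz fibration over the disc, then any Hopf plumbing of it is the boundary of such a fibration on the same four-manifold, obtained by adding a cancelling pair of handles. The next lemma follows the argument of Etnyre and Fuller \cite{EF}.

\begin{lemma}\label{lem:achiral}
Let $E$ be a four-manifold built from a $0$-handle, $1$-handles and $2$-handles. Consider an open book on $\del E$ whose $\spinc$ structure extends over $E$. After Hopf plumbings, it is the boundary of an achiral Lefschetz fibration $E\to D^2$ whose vanishing cycles are homologically nontrivial in the fibre.
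\end{lemma}
\begin{proof}
Let $E_1$ be the union of the $0$- and $1$-handles. Give $\del E_1$ an overtwisted contact structure which is homotopic to the standard one. It consists of the complex tangencies of an almost complex structure on $E_1$. Put the attaching link of the $2$-handles in Legendrian position in the complement of an overtwisted disc. Legendrian stabilization changes $(\mathrm{tb},\mathrm{rot})$ by $(-1,\pm1)$, and connected sum with the boundary of an overtwisted disc changes it by $(1,\pm1)$. So we can arrange that each handle has framing $-1$ relative to the contact framing, and we can then still change each rotation number by any even integer.

The almost complex structure now extends over $E$, and its complex tangencies on $\del E$ are the contact structure given by Legendrian surgery. Changing one rotation number by two changes the resulting $\spinc$ structure on $E$ by the class of the cochain dual to that handle, up to sign. These classes generate $H^2(E;\Z)$. We may therefore assume that the surgered contact structure has the $\spinc$ structure of the given open book.

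Choose a supporting open book of $\del E_1$ which contains the link in a page, with homologically nontrivial components and with the page framing equal to the contact framing \cite{Et2}. By \cite{GG}, after Hopf plumbings it is also a Hopf plumbing of the open book with trivial monodromy, so it is the boundary of an achiral Lefschetz fibration on $E_1$. This fibration extends over the $2$-handles. Its boundary is a Hopf plumbing of an open book which supports the surgered contact structure. A second application of \cite{GG} completes the proof.
\end{proof}

\begin{definition}[Fibred models]\label{def:model}
A \emph{fibred model} is a marked manifold $Z=A\cup_{Y'}E$ with $Z\sim W$ and with the following properties.
\begin{enumerate}
\item $A$ is a cobordism from $Y$ to $Y'$. It consists of Weinstein $1$-handles which lead to a connected contact manifold, followed by one $2$-handle attached with the page framing to the connected binding of a supporting open book. Thus $Y'$ fibres over the circle with closed fibre $F$.
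\item This fibration extends to an achiral Lefschetz fibration $f\colon E\to\Sigma_0$ over a compact connected surface with one boundary component. All vanishing cycles are nonseparating.
\item $f$ has a section whose boundary is the belt circle of the $2$-handle. Together with the cocore it forms a closed surface $\Sigma\subset Z$ of square zero.
\item The map $\pi_1(F)\to\pi$ is onto and the map $\pi_1(\Sigma)\to\pi$ is trivial.
\end{enumerate}
\end{definition}

As $A$ is built on $Y'$ from handles of index at least two, $\pi_1(Z)$ is generated by the images of $\pi_1(F)$ and $\pi_1(\Sigma)$.

\begin{proposition}\label{prop:model}
There is a fibred model.
\end{proposition}
\begin{proof}
Take a handle decomposition of $W$ relative to $Y$ with no $0$-handles and one $4$-handle. Write $W=W_1\cup_{Y_1}E$, where $W_1$ is the collar of $Y$ together with the $1$-handles. We regard these as Weinstein handles, so that $Y_1$ has a contact structure $\xi_1$. Since $H^2(W_1,Y;\Z)=0$, the $\spinc$ structure of $\xi_1$ extends over $E$. Turned upside down, $E$ is as in Lemma~\ref{lem:achiral}. Hence $E$ has an achiral Lefschetz fibration which induces on $Y_1$ a Hopf plumbing of an open book supporting $\xi_1$.

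Each plumbing adds a $1$-handle to the page and a Dehn twist, of either sign, to the monodromy. For each of them, insert the corresponding cancelling pair of a $1$-handle and a $2$-handle in a collar of $Y_1$. We add the $1$-handle to $W_1$ as a Weinstein handle. This enlarges the page of the supporting open book and extends its monodromy by the identity. We add the $2$-handle to $E$, where it is one more singularity of the fibration. After these changes, the open book which $E$ induces on $Y_1$ supports $\xi_1$. Let $P$ be its page. Then $\pi_1(P)\to\pi$ is onto.

Let $P'$ be a copy of $P$ with the opposite orientation and with the marking inherited from $W$. The binding has a neighbourhood $\del P\times D^3$ in $W$. Attaching $P'\times D^3$ along it gives a marked bordism from $W$ to
\[
Z=(W\setminus\del P\times D^3)\cup P'\times S^2.
\]
Split $S^2$ into hemispheres. One copy of $P'\times D^2$ completes the fibres of $E$ to $F=P\cup P'$. The vanishing cycles do not separate $F$, since $F$ retracts onto $P$. The other copy is attached to $W_1$. As $P'$ is built on $\del P$ from $1$-handles and one $2$-handle, $W_1\cup P'\times D^2$ has the form required of $A$. We take $\Sigma=\{\mathrm{pt}\}\times S^2$, for a point in the $2$-handle of $P'$.
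\end{proof}

Let $T_\circ$ be a torus with one hole. Two operations produce new fibred models from old ones.
\begin{itemize}
\item \emph{Adding a handle to the fibre.} Make the marking constant on a fibred neighbourhood $D^2\times\Sigma$ of $\Sigma$, and replace this neighbourhood by $T_\circ\times\Sigma$ with a product spin structure.
\item \emph{Adding a handle to the base.} Replace a neighbourhood $F\times D^2$ of a regular fibre by $F\times T_\circ$, using a spin structure on $T_\circ$ whose extension to the closed torus bounds.
\end{itemize}
The first changes the bordism class by a closed manifold with constant marking, and the second does not change it. In both cases the loops in $T_\circ$ are trivial in $\pi$.

\subsection{Removing the negative singularities}

\begin{proposition}\label{prop:positive}
There is a fibred model all of whose singularities are positive.
\end{proposition}
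\begin{proof}
We show how to remove one negative singularity at the cost of positive ones. After adding three handles to the fibre, $E$ contains a product $G\times\Sigma_0$ which is disjoint from the section and from the critical points. Here $G$ has genus three and one boundary component, and $\pi_1(G)\to\pi$ is trivial.

Let $\Delta\subset\Sigma_0$ be a small disc around a negative critical value, with vanishing cycle $c$. Let $S\subset F$ be a regular neighbourhood of the union of $G$, $c$ and an arc joining them, chosen to miss the section. Then $S$ has genus three and two boundary components, one of which is parallel to $c$. If $S'$ is the closure of $F\setminus S$, we have
\[
f^{-1}(\Delta)=O\cup(S'\times\Delta),
\]
where $O\to\Delta$ has fibre $S$ and one negative singularity. The group $\pi_1(O)$ is generated by $\pi_1(G)$. We may therefore assume that the marking is constant on $O$, and that it is a product on $S'\times\Delta$.

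The spin structures of $O$ and $\Delta$ give a spin structure on the vertical tangent bundle of $O$ away from the critical point, which is a product on $\del S\times\Delta$. Let $\MCG(S)$ be the mapping class group of $S$ relative to the boundary. It acts on the finite set of spin structures on $S$ relative to the boundary. Let $\Gamma$ be the stabilizer of the one just obtained, and let $m$ be its index. Each element of $\Gamma$ has a unique lift to the spin structure which is the identity over $\del S$. The monodromy $\tau_c^{-1}$ of $O$ lies in $\Gamma$.

The twist $\tau_c$ is central in $\MCG(S)$, so the transfer $H_1(\MCG(S))\to H_1(\Gamma)$ sends it to $\tau_c^m$. But $\MCG(S)$ is perfect, because $S$ has genus three \cite{Ko}. Hence $\tau_c^m\in[\Gamma,\Gamma]$, and we can write
\begin{equation}\label{eq:relation}
\tau_c^{-1}=\tau_c^{\,m-1}\,[\phi_1,\phi_1']\cdots[\phi_g,\phi_g'],\qquad\phi_i,\phi_i'\in\Gamma.
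\end{equation}
This relation defines a Lefschetz fibration $O'\to\Delta'$ with fibre $S$ and $m-1$ positive singularities, over a surface of genus $g$ with one boundary component. It is trivial along $\del S$ and agrees with $O$ over the boundary of the base.

The vertical spin structure extends over $O'$, as a product along $\del S$. Away from the singular fibres this holds because \eqref{eq:relation} is a relation in $\Gamma$. Near a singular fibre it holds because a neighbourhood of that fibre is a copy of $O$ with the orientation of the base reversed. Now write $\Delta'\cup-\Delta$ as the boundary of a spin handlebody $J$. The induced spin structure on $\Delta'$ gives a spin structure on $O'$ and a product marking on $S'\times\Delta'$. These agree with each other along $\del S\times\Delta'$, and with the marking of $Z$ over $\del\Delta'$.

Replace $f^{-1}(\Delta)$ by $O'\cup(S'\times\Delta')$. The bordism class changes by that of
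\[
(O'\cup-O)\cup(S'\times\del J).
\]
Attaching $S'\times J$ shows that this manifold is bordant to $(O'\cup-O)\cup(\del S\times J)$, whose marking is constant. So the relation $Z\sim W$ is preserved. The section extends as $\{\mathrm{pt}\}\times\Delta'$ with a point of $S'$, and its new loops are trivial in $\pi$. The new vanishing cycles are copies of $c$. Hence the result is again a fibred model.
\end{proof}

\subsection{The symplectic form}

\begin{proposition}\label{prop:tori}
There is a marked cap $Z\sim W$ containing disjoint symplectic tori $T_0,T_1,\dots,T_n$ of square zero, with $n\geq1$, such that:
\begin{enumerate}
\item every map $\pi_1(T_i)\to\pi$ is trivial;
\item the map $\pi_1(Z\setminus T_0)\to\pi$ is onto, and its kernel is normally generated by the images of $\pi_1(T_1),\dots,\pi_1(T_n)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We start from a fibred model as in Proposition~\ref{prop:positive}, and construct the tori before the form.

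\smallskip\noindent\emph{The tori.}
Since $\pi$ is finitely presented, the kernel of $\pi_1(F)\to\pi$ is normally generated by finitely many immersed curves. We can make these simple by passing over a new handle at each double point, and nonseparating by passing over one more. The positions of the handles are immaterial, as finitely many disjoint discs in $F$ can be isotoped into one. The curves in the new handles also lie in the kernel. So after adding handles to the fibre, we have a fibre $F_1$ for which the kernel is normally generated by nonseparating simple curves $\gamma_1,\dots,\gamma_e$, with $e\geq1$. Put $\gamma_0=\gamma_1$. We take all these curves to miss a disc around the section.

Next add $e+1$ handles to the base. Let $\alpha_i$ be a nonseparating curve in the $i$-th of them, and put
\[
T_i=\gamma_i\times\alpha_i,\qquad 0\leq i\leq e.
\]
Choose nonseparating simple curves $\beta_1,\dots,\beta_d$ in the new base $\Sigma_0$ which normally generate $\pi_1(\Sigma)$, and let $\beta_j'$ be a disjoint parallel copy of $\beta_j$. Add $d$ further handles to the fibre, and let $x_j,y_j$ be a dual pair of curves in the $j$-th of them. The remaining tori $T_{e+1},\dots,T_n$ are
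\[
x_j\times\beta_j\quad\text{and}\quad y_j\times\beta_j',\qquad 1\leq j\leq d.
\]
All the tori are disjoint, have square zero and satisfy (1). Since $\pi_1(Z)$ is generated by the fibre and $\Sigma$, the tori $T_1,\dots,T_n$ normally generate the kernel of $\pi_1(Z)\to\pi$.

For (2) it remains to consider the meridian of $T_0$. Choose curves $\gamma^*\subset F_1$ and $\alpha^*$ dual to $\gamma_0$ and $\alpha_0$. The torus $\gamma^*\times\alpha^*$ meets $T_0$ once, so the meridian is a commutator in which one entry is $\{\mathrm{pt}\}\times\alpha^*$. As $\gamma_0$ is nonseparating, this loop is homotopic in $Z\setminus T_0$ to a loop in $\Sigma$. The generators $\beta_j$ of $\pi_1(\Sigma)$ are in turn homotopic in $Z\setminus T_0$ to loops in the tori $x_j\times\beta_j$. This proves (2).

\smallskip\noindent\emph{The form on $A$.}
Eliashberg \cite[Theorem 1.1]{El} showed that a symplectic form extends over the $2$-handle attached to the binding of a supporting open book, in such a way that it is positive on the fibres of the new boundary. Together with the Weinstein handles, this gives a symplectic form $\omega_A$ on $A$ which is concave along $(Y,\xi)$ and positive on the fibres of $Y'$. It is exact away from the $2$-handle. Therefore $[\omega_A|_{Y'}]$ is a positive multiple of the Poincar\'e dual of the belt circle. This class extends over $E$ as the same multiple of the dual of the section.

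\smallskip\noindent\emph{The form on $E$.}
The extended class is positive on the fibres of $f$, which are irreducible. By the Thurston--Gompf construction \cite[proof of Theorem 10.2.18]{GS} it contains a symplectic form $\eta_0$ which is positive on the fibres. Here we use that area forms on $\Sigma_0$ are exact. On a collar of $Y'$, the pull-back of $\omega_A|_{Y'}$ has the form $\eta_0+d\lambda$. Put $\eta=\eta_0+d(\chi\lambda)$, where $\chi$ is a cut-off function pulled back from the base. Then $\eta$ is closed and positive on the fibres, it equals $\eta_0$ near the critical points, and $\eta|_{Y'}=\omega_A|_{Y'}$.

We add a term which makes the tori symplectic. Choose closed one-forms as follows:
\begin{itemize}
\item $\rho_i$ on $F_1$, positive along $\gamma_i$ and zero near the disc around the section;
\item $a_i$ supported in the $i$-th new handle of the base, positive along $\alpha_i$;
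\item $\rho_j'$ supported in the $j$-th of the last $d$ handles of the fibre, positive along $x_j$ and $y_j$;
\item $b_j$ supported in the interior of $\Sigma_0$, positive along $\beta_j$ and $\beta'_j$.
\end{itemize}
They exist because the curves are nonseparating. The form
\[
\zeta=\sum_i\rho_i\wedge a_i+\sum_j\rho_j'\wedge b_j
\]
extends by zero over $E$. It is closed and vanishes on the fibres, near the critical points and near $Y'$. On each of our tori exactly one of its terms is nonzero, and that term is an area form. Hence $\eta+t\zeta$ is an area form on every torus for large $t$.

Fix such a $t$ and let $\omega_\Sigma$ be an area form on $\Sigma_0$. For large $R$, the form
\[
\omega_E=\eta+t\zeta+Rf^*\omega_\Sigma
\]
is symplectic. Indeed, $\omega_E^2=(\eta+t\zeta)^2+2R\,\eta\wedge f^*\omega_\Sigma$. The first term is positive near the critical points, and the second is nonnegative everywhere and positive away from them. Since $f^*\omega_\Sigma$ restricts to zero on the tori and on $Y'$, the tori are symplectic and $\omega_E|_{Y'}=\omega_A|_{Y'}$. By the neighbourhood theorem for hypersurfaces, $\omega_A$ and $\omega_E$ glue to a symplectic form on $Z$.
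\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:cap}]
We use two closed, spin, symplectic four-manifolds, each containing a symplectic torus of square zero with simply connected complement. One is the elliptic $K3$ surface, of signature $-16$. The other is a manifold $M_+$ of positive signature, as constructed by Park \cite{Pa}.

Take $Z$ as in Proposition~\ref{prop:tori} and put $T=T_0$. By (1) of that proposition, we can make the marking constant near all the tori. Form the symplectic sum with a $K3$ surface along each of $T_1,\dots,T_n$. The identification of normal bundles in such a sum is arbitrary, and changing it permutes transitively the spin structures on $\del\nu T_i$ which extend over $\nu T_i$. We choose it so that the spin structures match. Then the marking extends, constantly on each new piece, and the sum is bordant to the disjoint union of the summands. In the same way we can sum with further copies of $K3$ or $M_+$ along parallel copies of $T_1$.

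First add copies of $M_+$ until the signature exceeds $\sigma(W)$. If $W$ is of spin type, the excess is divisible by $16$, and we remove it with copies of $K3$. Otherwise we remove it by symplectic blow-ups away from $T$, which also make the universal cover non-spin. Call the resulting cap $C$. We have $C\sim W$ and $\sigma(C)=\sigma(W)$, so $C$ is bordant to $W$.

By van Kampen's theorem and Proposition~\ref{prop:tori}(2), the marking gives isomorphisms
\[
\pi_1(C\setminus T)\cong\pi_1(C)\cong\pi.
\]
This proves (2). It also proves (3), because the markings of $C$ and $W$ agree on $Y$.

Finally, choose the gluing $\psi$ so that the spin structure near $T$ matches that of $S^4$. Then $C^\psi$ is marked and bordant to $W$. The group $\pi_1(\del\nu T)$ maps trivially to $\pi_1(C\setminus T)$ and onto $\pi_1(S^4\setminus U)$, so $\pi_1(C^\psi)\cong\pi$. The marking of $C^\psi$ is therefore $2$-connected, and (1) follows from Theorem~\ref{theo:kreck}.
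\end{proof}

\section{Extension after stabilization}\label{sec:main}

We can now prove the main theorem. Connected sums are taken away from $V$, and we identify the third cohomology of a stabilization of $X$ with that of $X$.

\begin{theorem}\label{theo:main}
Let $X$ be a closed connected four-manifold and let $V\subset X$ be a convex domain, possibly empty. Assume that $W=\overline{X\setminus V}$ is nonempty and connected, and that the $\spinc$ structure of the contact structure on $\del V$ extends over $W$. Let $h\in H^3(X;\R)$ be any class which restricts to the twisting class of $V$.

Then there is an integer $k_0$ such that, whenever $k,l\geq k_0$ and $b^+(X)-b_1(X)+k$ is odd, the generalized complex structure of $V$ extends over
\[
X\#k\SxS\qquad\text{and over}\qquad X\#k\CP\#l\CPbar,
\]
with twisting class $h$. Outside $V$ the extension is stable and its type change locus has at most $b_1(W)+1$ components. If $h=h_V$ and the flux of $V$ vanishes in $H_1(W;\R)$, there is exactly one such component.
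\end{theorem}
\begin{proof}
If $V$ is empty, we replace it by a standard symplectic ball. We transform the structure so that $B=0$ near $\del V$. This can be undone at the end, by transforming with any extension of the opposite two-form.

\smallskip\noindent\emph{Step 1: the case in which $h=h_V$ and the flux vanishes in $H_1(W;\R)$.}
Apply Theorem~\ref{theo:cap} with $Y=\del V$. Near $Y$, the symplectic form of $C$ is $\omega_C=d(s\alpha)$ with $s\geq1$, for a contact form $\alpha$ of $\xi$. We attach $C$ to $V$ by the usual collar construction for weak fillings, see \cite{El}. Put $\omega_Y=\omega|_Y$. On a collar of $Y$ in $V$ we can write $\omega=\omega_Y+d(t\alpha)$ with $t\leq0$. This formula remains symplectic for all $t\geq0$, since its square is
\[
2\,dt\wedge\alpha\wedge(\omega_Y+t\,d\alpha)>0.
\]
By Theorem~\ref{theo:cap}(3) the flux vanishes in $H_1(C;\R)$. So there is a closed two-form $\tau$ on $C$ which is the pull-back of $\omega_Y$ near $Y$. For large $R$ the form $R\omega_C+\tau$ is symplectic, and $T$ is symplectic for it. Near $Y$ it equals $\omega_Y+d(t\alpha)$, with $t=Rs$. Hence
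\[
M=V\cup([0,R]\times Y)\cup C
\]
is a closed generalized complex manifold which is symplectic, with $B=0$, outside $V$.

Let $N$ be one of the manifolds $\#(2j+1)\SxS$ or $\#(2j+1)\CP\#n\CPbar$, with a stable structure whose type change locus is one torus \cite{BCK}. By Lemma~\ref{lem:sum} and Theorem~\ref{theo:cap}(2), the structure of $V$ extends over $M^\psi\#N$, with one more type change torus and with twisting class $h_V$. If $N\cong N_0\#p\SxS$, then Theorem~\ref{theo:cap}(1) gives
\begin{equation}\label{eq:diffeo}
M^\psi\#N\cong X\#q\SxS\#N_0,
\end{equation}
by a diffeomorphism which is the identity on $V$.

For the first family, with $2j+1\geq p$, the right hand side of \eqref{eq:diffeo} is $X\#k\SxS$ with $k=q-p+2j+1$. For the second family we take $2j+1>p$ and $n\geq p$, and use $\CP\#\SxS\cong2\CP\#\CPbar$. We obtain $X\#k\CP\#l\CPbar$ with the same $k$ and with $l=q-p+n$. This covers all large $l$, and all large $k$ of one parity. Since these manifolds are almost complex, that parity is the one in the statement.

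\smallskip\noindent\emph{Step 2: the general case.}
The class $h-h_V$ vanishes on $V$, so it is Poincar\'e dual to a class coming from $H_1(W;\R)$. Choose at most $b_1(W)$ disjoint embedded loops $\gamma_j$ in $W$ such that the flux equals $\sum t_j[\gamma_j]$ in $H_1(W;\R)$ and $h-h_V$ is dual to $\sum t_j'[\gamma_j]$. We may assume that $(t_j,t_j')\neq(0,0)$ for each $j$.

In a neighbourhood $\gamma_j\times D^3$ consider the torus $L_j=\gamma_j\times c_j$, where $c_j$ is a round circle. Frame $L_j$ so that the push-off of $c_j$ bounds a disc in the complement, and let $\mu_j$ be its meridian. Put $W'=W\setminus\bigcup\nu L_j$. The kernel of $H_1(W';\R)\to H_1(W;\R)$ is spanned by the meridians. So in $H_1(W';\R)$ the flux of $V$ is $\sum(t_j\gamma_j+s_j\mu_j)$ for some real numbers $s_j$.

Since $(t_j,t'_j)\neq(0,0)$, we can choose $\lambda_j,\lambda_j'\in\R$ such that
\[
u_j=-t_j\gamma_j+\lambda_jc_j,\qquad v_j=t'_j\gamma_j+\lambda'_jc_j
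\]
is a positive basis in the sense of Example~\ref{ex:model}. Give $\nu L_j$ the structure from that example which has flux $u_j-s_j\mu_j$ and three-form dual to $v_j$. Then $V'=V\sqcup\bigsqcup\nu L_j$ is a convex domain. As each $c_j$ is null-homologous in $W'$, its flux vanishes in $H_1(W';\R)$, and $h_{V'}=h$.

Each $L_j$ is null-homologous in $W$. Hence our $\spinc$ structure on $W$ restricts on $\nu L_j$ to the unique one with $c_1=0$. By Lemma~\ref{lem:tube}(2), its restriction to $W'$ extends the $\spinc$ structure of $\del V'$. Step 1 now applies to $V'$.
\end{proof}

Taking $V=\emptyset$, and recalling that the parity condition is necessary for an almost complex structure, we obtain the first result announced in the Introduction.

\begin{corollary}\label{cor:closed}
Let $X$ be a closed connected four-manifold and let $h\in H^3(X;\R)$. For all large $k$ and $l$, each of $X\#k\SxS$ and $X\#k\CP\#l\CPbar$ has a stable generalized complex structure with twisting class $h$ if and only if $b^+(X)-b_1(X)+k$ is odd. For $h=0$ the type change locus can be taken to be a single torus.
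\end{corollary}

We end with the characterization of type change tori. Connected sums are now taken away from the link.

\begin{corollary}\label{cor:links}
Let $L=L_1\sqcup\dots\sqcup L_n$ be a link of embedded oriented tori in a closed connected four-manifold $X$. The following are equivalent:
\begin{enumerate}
\item for some $k$, the type change locus of a stable structure on $X\#k\SxS$ contains $L$;
\item $w_2(X)$ has an integral lift $c$ with $c\cdot L_i=L_i\cdot L_i$ for all $i$;
\item for every $h\in H^3(X;\R)$, every germ along $L$ of a stable structure with type change locus $L$ extends to a stable structure with twisting class $h$ on $X\#k\SxS$, for all large $k$ such that $b^+(X)-b_1(X)+k$ is odd.
\end{enumerate}
\end{corollary}
\begin{proof}
Condition (2) does not depend on the orientations of the tori, since subtracting $2\,\mathrm{PD}[L_i]$ from $c$ changes the sign of $c\cdot L_i$ and none of the other pairings. So we may always use the orientations induced by the stable structure at hand.

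Assume (1). By Lemma~\ref{lem:tube}(2), an almost complex structure tamed by $\omega$ outside a tubular neighbourhood of the type change locus extends over the whole manifold, with $c_1\cdot L_i=L_i\cdot L_i$. The component of $c_1$ in $H^2(X;\Z)$ is the class required in (2).

Assume (2), and let $V$ be a small tubular neighbourhood of $L$ carrying the given germ. By Lemma~\ref{lem:tube} it is a convex domain, and its complement is connected. A $\spinc$ structure on $V$ is determined by the numbers $c_1\cdot L_i$, because $H^2(V;\Z)\cong\Z^n$. So by Lemma~\ref{lem:tube}(2), a $\spinc$ structure on $X$ with first Chern class $c$ restricts on $\del V$ to that of the contact structure. Moreover $H^3(V;\R)=0$, so every $h$ is allowed in Theorem~\ref{theo:main}. This gives (3).

For (3) to imply (1) we only need some germ to exist. Identify $\nu L_i$ with a neighbourhood of the zero section in a holomorphic line bundle of degree $L_i\cdot L_i$ over an elliptic curve. If $z$ is a fibre coordinate and $w$ a flat coordinate on the curve, then $z\del_z\wedge\del_w$ is a well-defined holomorphic Poisson structure. It gives a stable structure whose type change locus is $L_i$.
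\end{proof}

\begin{exa}
Condition (2) holds for every link of tori in $S^4$, so every such link is part of a type change locus in some $\#k\SxS$. In $\CP$ it holds for a torus of degree $d$ exactly when $d$ is zero or odd. A torus of degree two therefore never becomes a type change torus, however many copies of $S^2\times S^2$ are added in its complement.
\end{exa}

\end{document}
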